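\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Badly approximable sets inside affine subspaces:\\ the threshold for full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L\subset\R^N$ be an affine subspace of codimension $k$, and let $\Omega\subset L$ be a compact set supporting an Ahlfors regular measure which is absolutely $\alpha$-decaying inside $L$. We ask when the weighted badly approximable points have full Hausdorff dimension in $\Omega$. For $k\geq1$ there is an obvious necessary Diophantine condition on $L$. We prove full dimension whenever this condition holds with an extra factor $(\log\log H)^\kappa$, where $H$ is the height and $\kappa>\lceil k/2\rceil/\alpha$. The exponent is optimal for all $N$, $k$, $\alpha$ and all positive weights: at $\kappa=\lceil k/2\rceil/\alpha$ the set $\Omega$ may contain no badly approximable point. We also show that every $s\in(0,N-1]$ is the dimension of the set of badly approximable points on some hyperplane.

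\smallskip\noindent\emph{Keywords:} badly approximable points, Hausdorff dimension, affine subspaces, fractal measures.\quad \emph{MSC:} 11J83, 11J13, 28A80.
\end{abstract}

\section{Introduction}

\subsection{The setup and the problem}

A \emph{weight} is a vector $w=(w_1,\dots,w_N)$ of positive numbers with sum one. The set $\Bad(w)$ consists of the $y\in\R^N$ for which $q\max_i \dist(qy_i,\Z)^{1/w_i}$ is bounded away from zero as $q$ runs through $\mathbb N$. For $v=(q_0,q)\in\Z\times\Z^N$ put
\[
H(v):=\max\{1,|q_1|^{1/w_1},\dots,|q_N|^{1/w_N}\}.
\]
By Mahler's transference principle (see the appendix to \cite{Ber}),
\begin{equation}\label{dual}
y\in\Bad(w)\iff \inf_{v\neq0}H(v)\,|q_0+q\cdot y|>0 .
\end{equation}

Kristensen, Thorn and Velani \cite{KTV} gave general conditions under which the badly approximable points of a compact set $\Omega$ have full Hausdorff dimension. Their key hypothesis is that, in every ball and at every scale, the resonant points leave a fixed proportion of $\Omega$ untouched. For $\Bad(w)$ they verify it by trapping the relevant rational points in a hyperplane, and by requiring $\Omega$ to carry little mass near any hyperplane. This cannot work if $\Omega$ lies in a proper affine subspace $L$, and the conclusion then depends on the arithmetic of $L$. Our aim is to extend their full dimension theorem to such sets, under the weakest possible condition on $L$.

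Let $L$ have dimension $d\geq1$ and codimension $k=N-d$, and let $\varphi:\R^d\to L$ be an affine parametrisation. Let $\cA$ be the space of affine functions on $\R^d$, with the Euclidean norm $\|\cdot\|$ of the coefficients. Define
\[
\ell_v(x):=q_0+q\cdot\varphi(x),\qquad M(v):=H(v)\,\|\ell_v\| .
\]
Thus $M(v)$ is small when the rational hyperplane given by $v$ almost contains $L$. By \eqref{dual}, $L$ can meet $\Bad(w)$ only if $\inf_{v\neq 0}M(v)>0$.

\subsection{The conditions on the setup}

Let $\Omega\subset L$ be compact and equal to the support of a finite measure $m$. All balls are closed. We assume that there are positive constants $\delta,\alpha,D,r_0$ such that the following hold for all $x\in\Omega$ and $r\leq r_0$.
\begin{itemize}
\item[(A)] $\liminf_{\rho\to0}\log m(B(x,\rho))/\log\rho\geq\delta$.
\item[(B)] $m(B(x,2r))\leq D\,m(B(x,r))$.
\item[(C)] $m(B(x,r)\cap\mathcal H^{(\eps)})\leq D(\eps/r)^\alpha m(B(x,r))$ for every $\eps>0$ and every affine hyperplane $\mathcal H$ \emph{of $L$}, where $\mathcal H^{(\eps)}$ is the $\eps$-neighbourhood of $\mathcal H$.
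\end{itemize}
If $m$ is Ahlfors $\delta$-regular, that is $m(B(x,r))\asymp r^\delta$, then (A) and (B) hold and $\dim\Omega=\delta$. Lebesgue measure on a ball of $L$ has $\delta=d$ and $\alpha=1$.

For $\kappa\geq0$ we say that $L$ is \emph{of type $\kappa$} for $w$ if
\[
M(v)\gg\big(\log\log(H(v)+16)\big)^\kappa\qquad(v\in\Z^{N+1}\setminus\{0\}).
\]
This does not depend on $\varphi$. Type $0$ is the necessary condition above, and $\R^N$ is of every type. Throughout,
\[
p:=\lceil k/2\rceil .
\]

\subsection{The results}

\begin{thm}\label{main}
Let $\Omega\subset L$ satisfy (A), (B) and (C), and let $\kappa>p/\alpha$. Let $\mathcal W$ be a countable set of weights, for each of which $L$ is of type $\kappa$. Then
\[
\dim\Big(\Omega\cap\bigcap_{w\in\mathcal W}\Bad(w)\Big)\geq\delta .
\]
In particular, the intersection has full dimension in $\Omega$ if $m$ is Ahlfors $\delta$-regular.
\end{thm}

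The exponent $p/\alpha$ cannot be lowered or attained. We order the coordinates so that $w_1\leq\dots\leq w_N$.

\begin{thm}\label{sharp}
Let $1\leq k\leq N-1$ and $0<\alpha\leq1$. Let $F\subset\R$ be the compact support of an Ahlfors $\alpha$-regular measure, or let $F=\R$ and $\alpha=1$. There is an affine subspace $L$ of codimension $k$ and of type $p/\alpha$ for $w$, which is a graph over the last $d$ coordinates, such that no point $y\in L$ with $y_{k+1}\in F$ belongs to $\Bad(w)$.
\end{thm}

For compact $F$, the part of $L$ above $F^d$ satisfies (A)--(C) with $\delta=d\alpha$ and with the given $\alpha$. To check (C), apply Fubini's theorem in the coordinate in which the normal to $\mathcal H$ is largest.

\begin{cor}\label{cor}
Let $1\leq k\leq N-1$ and fix $w$. Every affine subspace of codimension $k$ and type $\kappa$ meets $\Bad(w)$ if and only if $\kappa>\lceil k/2\rceil$. In that case the intersection always has dimension $N-k$.
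\end{cor}

Below the threshold there is no dichotomy between the empty set and full dimension.

\begin{thm}\label{spec}
For every $N\geq2$, every weight $w$ and every $s\in(0,N-1]$ there is an affine hyperplane $L\subset\R^N$ with $\dim(L\cap\Bad(w))=s$.
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(i)] The case $k=0$ of Theorem \ref{main} is essentially known. For Ahlfors regular measures it is due to \cite{KTV} and to Kleinbock and Weiss \cite{KW} for equal weights, to \cite{KTV} for product sets, and to Beresnevich, Nesharim and Yang \cite{BNY} in general. Wu \cite{Wu} has since treated matrices.

\item[(ii)] For $k\geq1$, lines in the plane were studied in \cite{BPV,BV,ABV}. Datta and Shao \cite{DS} recently treated subspaces of any dimension. Except for lines of rational direction, these papers need a power saving $M(v)\gg H(v)^\eps$. Under that assumption, \cite{ABV} and \cite{DS} prove that $\Bad(w)$ is winning and hyperplane absolute winning on $L$, respectively.

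\item[(iii)] Theorem \ref{main} holds in a range where $\Bad(w)$ need not be hyperplane absolute winning on $L$. Indeed, such winning sets meet the support of every Ahlfors regular absolutely decaying measure \cite{BFKRW}. Theorem \ref{sharp} with $\alpha=p/\kappa$ shows that this can fail on a subspace of any given type $\kappa>p$.

\item[(iv)] The results are exact on the scale of powers of $\log\log H$. We do not decide what happens for finer factors such as $(\log\log H)^{p}(\log\log\log H)^2$, and we do not treat curved manifolds.
\end{enumerate}

\subsection{The basic example: lines in the plane}

Let $L$ be the line $y_2=ay_1+a'$ with $a\neq0$, and let $\omega=\min\{w_1,w_2\}$. Then $L$ is of type $\kappa$ exactly when
\[
q^{1/\omega}\max\{\dist(qa,\Z),\dist(qa',\Z)\}\gg(\log\log (q+16))^\kappa\qquad(q\in\mathbb N).
\]
In \cite{ABV} the right hand side is $q^\eps$, and a constant is shown to be necessary. By Corollary \ref{cor}, $(\log\log q)^{1+\eps}$ suffices for full dimension and $\log\log q$ does not suffice even for existence. In particular, one cannot take $\eps=0$ in \cite{ABV}. For a copy of the middle third Cantor set on $L$, the critical exponent is $\log3/\log2$.

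Here is the reason for these numbers. The heights of the rational lines that almost coincide with $L$ grow doubly exponentially, so the $n$-th such line has $\log\log H\gg n$. It forbids an interval of length about $c/M(v)\ll c\,n^{-\kappa}$, and everything depends on the convergence of $\sum n^{-\kappa\alpha}$. In higher codimension the obstructions come in nested families. Each further layer multiplies their number by $\log\log H$, but it uses up two dimensions if it is to forbid new places. This produces $\lceil k/2\rceil$.

\section{A more general framework}

\subsection{The general result}

To prove Theorem \ref{spec} we need to allow a small type, provided that $\Omega$ keeps away from the obstructions. Consider the following condition on $w$.
\begin{itemize}
\item[(D)] $H(v)|\ell_v(x)|\gg M(v)^{1/2}$ uniformly for $\varphi(x)\in\Omega$, for all but finitely many $v$ with $M(v)\leq\log H(v)$.
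\end{itemize}

\begin{thm}\label{gen}
Let $\Omega\subset L$ satisfy (A), (B) and (C). Let $\kappa>0$, and let $L$ be of type $\kappa$ for each weight in a countable set $\mathcal W$. Suppose that either $\kappa>p/\alpha$, or (D) holds for each $w\in\mathcal W$. Then $\dim\big(\Omega\cap\bigcap_{w\in\mathcal W}\Bad(w)\big)\geq\delta$.
\end{thm}

This contains Theorem \ref{main}. In \S\S2--4 we regard $\Omega$ as a subset of $\R^d$. We take $\varphi$ to be a similarity with $\sum_i|\nabla\varphi_i|\leq1$, and we assume $r_0\leq1$.

\subsection{Admissible measures}

Fix a ball $B_0$ of radius $r_0$ centred in $\Omega$, and a large number $b$. The \emph{children} of a ball $B=B(z,r)$ are the balls $B(z',r/b)$, where $z'$ runs through a maximal $3r/b$-separated subset of $\Omega\cap B(z,r/2)$. Starting from $B_0$ we obtain a tree of nested balls whose limit set lies in $\Omega$. The balls of level $n$ have radius $r_n=r_0b^{-n}$ and are at least $r_n$ apart. By (B), the children of $B$ have total measure at least $D^{-3}m(B)$.

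A probability measure $\nu$ on the limit set is \emph{admissible} if
\[
\nu(B')\leq2D^3\,\frac{m(B')}{m(B)}\,\nu(B)\qquad\text{whenever $B'$ is a child of $B$.}
\]
Dividing mass among children in proportion to $m$ gives an example.

We recall the hyperplane absolute game \cite{BFKRW}, with parameter $0<\beta<1/3$. When Bob has chosen a ball of radius $r$, Alice deletes a neighbourhood of radius at most $\beta r$ of a hyperplane. Bob then chooses a ball of radius at least $\beta r$ in what is left, and so on. A set is \emph{hyperplane absolute winning} (HAW) if, for every $\beta$, Alice can force it to meet the intersection of Bob's balls. We use two facts. A countable intersection of HAW sets is HAW \cite{BFKRW}. A Borel set is HAW if it meets the support of every compactly supported Ahlfors regular measure on $\R^d$ which satisfies (C) for some $\alpha>0$ \cite[\S2]{BNY}.

Write $\|f\|_B:=\sup_B|f|$. If $f\in\cA$ and $B=B(z,r)$, then $\|f\|_B=|f(z)|+r|\nabla f|$. Hence $\|f\|_{B'}\geq\|f\|_B/2b$ for every child $B'$ of $B$.

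\begin{lem}\label{adm}
Let $\delta'<\delta$ and $0<\alpha'<\alpha$. If $b$ is large enough, then the following hold.
\begin{enumerate}
\item[(a)] Every set of full measure for an admissible $\nu$ has dimension at least $\delta'$.
\item[(b)] For admissible $\nu$, a ball $B$ of the tree, $0\neq f\in\cA$ and $\theta>0$,
\[
\nu\{x\in B:|f(x)|\leq\theta\|f\|_B\}\ll\theta^{\alpha'}\nu(B).
\]
\item[(c)] Every HAW set contains the support of an admissible measure.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\xi=\log(2D^3)/\log b$, which is small for large $b$.

(a) If $x$ is in the limit set and $r_{n+1}\leq r<r_n$, then $\nu(B(x,r))\leq(2D^3)^nm(B(x,2r_n))/m(B_0)$. So $\nu$ has lower local dimension at least $\delta-\xi$ everywhere, and \cite[Proposition 4.9]{Fal} applies.

(b) Let $r$ be the radius of $B$. We may assume that $\theta<1/4$ and that the set is non-empty. Then $\|f\|_B\leq3r|\nabla f|$, so the set is within $3\theta r$ of the hyperplane $f=0$. Choose $j$ with $b^{-j}\leq\theta<b^{1-j}$. The descendants of $B$ of generation $j$ that meet the set are within $5\theta r$ of this hyperplane. By (C) their total $\nu$-measure is $\ll(2D^3)^j\theta^\alpha\nu(B)\ll\theta^{\alpha-\xi}\nu(B)$.

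(c) Let Bob play along the tree against a winning strategy, with $\beta=1/b$. The children of $B$ that meet Alice's deletion have $m$-measure at most $D(3/b)^\alpha m(B)\leq m(B)/2D^3$. Divide the mass of $B$ among the other children, in proportion to $m$.
\end{proof}

The next lemma is a form of the potential argument used for generalised Cantor sets (cf.\ \cite{BHNS}).

\begin{lem}\label{avoid}
Let $\nu$ be admissible. Consider countably many sets $S$, each with integers $n(S)\geq0$, $j(S)\geq1$ and a number $\eps(S)$. Suppose that $S$ is a union of balls of level $n(S)+j(S)$, and that $\nu(S\cap B)\leq\eps(S)\nu(B)$ for all balls $B$ of level $n(S)$. If $\sum_{n(S)=n}2^{j(S)}\eps(S)\leq1$ for every $n$, then some point of $\Omega$ lies in no $S$.
\end{lem}

\begin{proof}
For a ball $B$ of level $n$ with $\nu(B)>0$, put
\[
\Phi(B)=\sum_{n(S)<n\leq n(S)+j(S)}2^{n(S)+j(S)-n}\,\frac{\nu(S\cap B)}{\nu(B)} .
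\]
Then $\Phi(B_0)=0$, and the $\nu$-average of $\Phi$ over the children of $B$ is at most $(\Phi(B)+1)/2$. So there is an infinite branch along which $\Phi<1$. Its ball of level $n(S)+j(S)$ is not contained in $S$, and hence is disjoint from $S$.
\end{proof}

\section{Preliminaries}

Fix a weight $w$. Put $\omega=\min_iw_i$ and $\tau(v)=\log H(v)$. Let $w_*$ be the largest $w_i$ for which $\varphi_i$ is not constant, so that $|\nabla\ell_v|\leq H(v)^{w_*}$, and let $\lambda=1+w_*\leq2$. For $t,l\geq0$ and $y>0$, define
\[
\Delta(t,l,y):=\big\{x\in\R^d:\exists\,v\in\Z^{N+1}\setminus\{0\},\ H(v)\leq e^t,\ |\nabla\ell_v|\leq e^{w_*t-l},\ e^t|\ell_v(x)|\leq y\big\}.
\]
Sorting forms by the size of their gradient follows \cite{Ber}, and $l$ plays the role of the second diagonal action in \cite{BNY}. For a ball $B$ put
\[
Y_B(t):=\inf_{v\neq0}H(v)\,\|\ell_v\|_B\,e^{\omega|t-\tau(v)|},\qquad Y(t):=\inf_{v\neq0}M(v)\,e^{\omega|t-\tau(v)|}.
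\]
Taking $v=e_0:=(1,0)$ shows that both are at most $e^{\omega t}$.

\subsection{Covolumes}

On $\R^{N+1}$ consider the Euclidean seminorms
\[
|v|_t^2:=\sum_{i=1}^Ne^{-2w_it}q_i^2,\qquad |v|_{t,l}^2:=|v|_t^2+e^{2(l-w_*t)}|\nabla\ell_v|^2 .
\]
Write either of them as $|Tv|$ with $T$ linear. All subgroups $V$ of $\Z^{N+1}$ below are primitive, that is $V=V_\R\cap\Z^{N+1}$. Sums and spans are understood to be saturated. If $v_1,\dots,v_r$ is a basis of $V$, put
\[
C(V):=|Tv_1\wedge\dots\wedge Tv_r|,\qquad
E(V,x):=\Big|\sum_i(-1)^ie^t\ell_{v_i}(x)\bigwedge_{j\neq i}Tv_j\Big|,
\]
and $E(V,B):=\sup_{x\in B}E(V,x)$. For $V=0$ we take $C=1$ and $E=0$. Subscripts $t$ or $t,l$ indicate the seminorm. Clearly $C_t\leq C_{t,l}$ and $E_t\leq E_{t,l}$. The following facts are elementary.
\begin{enumerate}
\item[(F1)] The covolume of $V$ for the norm $(|Tv|^2+y^{-2}e^{2t}\ell_v(x)^2)^{1/2}$ is $(C(V)^2+y^{-2}E(V,x)^2)^{1/2}$.
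\item[(F2)] If $C(V)>0$, then $E(V,x)/C(V)$ is the norm of the functional $v\mapsto e^t\ell_v(x)$ on $V_\R$.
\item[(F3)] If $V=W+\Z v$ with $v\notin W$, then $C(V)\leq C(W)|Tv|$ and $E(V,x)\leq C(W)e^t|\ell_v(x)|+E(W,x)|Tv|$.
\item[(F4)] If $1\leq\rank V\leq N$ and $u\geq0$, then $e^{-u}C_t\leq C_{t+u}\leq e^{-\omega u}C_t$ and $e^{\omega u}E_t\leq E_{t+u}\leq e^uE_t$.
\item[(F5)] $C_{t,l}(\Z^{N+1})=0$ and $E_{t,l}(\Z^{N+1},x)\gg e^l$.
\end{enumerate}
For (F5), take the minor in which the coordinate of weight $w_*$ is replaced by a suitable component of the gradient. Since $E(V,\cdot)$ is the length of an affine vector function, Lemma \ref{adm}(b) applies to it, and $E(V,B')\geq E(V,B)/2b$ for a child $B'$ of $B$.

We pass from subgroups to vectors by Minkowski's theorem, much as in \cite{DS}.

\begin{lem}\label{mink}
Let $1\leq\rank V\leq N$, $t\geq0$ and $C_t(V)\ll1$. Then $E_t(V,B)\gg Y_B(t)$ for every ball $B$. If $e_0\in V$, then $E_t(V,x)\geq e^{\omega t}$. Otherwise, some non-zero $v\in V$ has $H(v)\|\ell_v\|_B\ll C_t(V)^\omega E_t(V,B)$.
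\end{lem}

\begin{proof}
If $e_0\in V$, then $E_0(V,x)$ is the length of a non-zero integer vector, and (F4) gives the claims. Otherwise $C_0(V)\geq1$. Choose $s\geq0$ with $C_s(V)=N^{-N/2}$. By (F4), $s\leq t+O(1)$ and $e^{s-t}\ll C_t(V)$. Minkowski's theorem gives a non-zero $v\in V$ with $|v|_s\leq1$, so $\tau(v)\leq s$. By (F2) and (F4),
\[
H(v)\|\ell_v\|_B\ll e^{\tau(v)-s}E_s(V,B)\ll e^{\tau(v)-s}e^{\omega(s-t)}E_t(V,B).
\]
The factor on the right is at most $e^{\omega(s-t)}$, and it is also at most $e^{\omega(\tau(v)-t)}\ll e^{-\omega|t-\tau(v)|}$.
\end{proof}

\subsection{A non-divergence estimate}

The next estimate is of the type introduced by Kleinbock and Margulis \cite{KM} and extended to fractal measures in \cite{KLW}. We need a version relative to a subgroup, and with an almost optimal exponent. The concave weights in the proof come from \cite{EMM}.

\begin{prop}\label{nd}
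Let $\nu$ be admissible, let $\alpha'$ be as in Lemma \ref{adm}, and let $0<\gamma<\alpha'$. There is a constant $c_1\geq1$ with the following property, where $C=C_{t,l}$ and $E=E_{t,l}$. Let $B$ be a ball of the tree, let $C(W)>0$, and let $Y>0$ be such that
\[
E(V,B)\geq Y\,C(W)\quad\text{whenever } V\supsetneq W\text{ and }C(V)\leq c_1C(W).
\]
Then the set of $x\in B$ for which some $v\in\Z^{N+1}\setminus W$ satisfies
\[
|v|_{t,l}\leq N+1,\qquad e^t|\ell_v(x)|+E(W,x)/C(W)\leq y
\]
has measure $\ll(y/Y)^\gamma\nu(B)$, uniformly in $t,l,B,W,Y,y$.
\end{prop}

\begin{proof}
Let $\Lambda\geq N+1$ be a large constant and let $c_1=\Lambda^{(N+1)^2}$. For $V\supset W$ with $j=\rank V-\rank W$, let $\hat C(V)$ and $\hat E(V,\cdot)$ be $C(V)$ and $E(V,\cdot)$ divided by $\Lambda^{j^2}C(W)$. Call $V$ \emph{eligible} if $V\neq W$ and $\hat C(V)\leq1$. Let $G(B')$ be the infimum of $\hat E(V,B')$ over eligible $V$. Then $G(B)\geq Y/c_1$, and $G$ drops by a factor of at most $2b$ from a ball to its child.

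Suppose that $G(B')\geq z>0$. Call an eligible $V$ \emph{active} at a descendant $B''$ of $B'$ if $\hat E(V,B'')<z$. Suppose that $V$ and $V'$ are active at $B''$ and that neither contains the other. Put $U_1=V\cap V'$ and $U_2=V+V'$. There is a point $x\in B''$ with $\hat E(U_i,x)\geq c_0\hat E(U_i,B'')$ for $i=1,2$, where $0<c_0\leq1$ depends only on $d$. This is because, for small $c_0$, each inequality fails on less than half of the volume of $B''$. Let $\hat c=(\hat C^2+z^{-2}\hat E(\cdot,x)^2)^{1/2}$. Covolumes are submultiplicative \cite[Lemma 5.6]{EMM}, and the sum of the two values of $j^2$ is larger by at least $2$ for $U_1,U_2$ than for $V,V'$. So (F1) gives
\[
\hat c(U_1)\,\hat c(U_2)\leq\Lambda^{-2}\,\hat c(V)\,\hat c(V')\leq2\Lambda^{-2}.
\]
One $U_i$ therefore has $\hat c(U_i)\leq\sqrt2/\Lambda<1$. As $\hat c(W)\geq1$, this $U_i$ is eligible, and so $G(B'')<2z/c_0\Lambda$. We conclude that at most $N+1$ subgroups are active at any ball where $G\geq2z/c_0\Lambda$.

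Follow each branch from $B'$, and stop at the first ball where $G<z':=4bz/c_0\Lambda$. We take $\Lambda$ so large that $z'<z$. At the stopping ball we still have $G\geq2z/c_0\Lambda\geq z/\Lambda$. An active subgroup stays active, so at most $N+1$ subgroups become active along any branch, up to and including the stopping ball. When $V$ becomes active at $B''$ we have $\hat E(V,B'')\geq z/2b$. By Lemma \ref{adm}(b), the points of $B''$ with $\hat E(V,x)<z'$ then have measure $\ll\Lambda^{-\alpha'}\nu(B'')$. Every stopped point arises in this way. Hence the stopped points have measure $\ll\Lambda^{-\alpha'}\nu(B')$, with a constant independent of $\Lambda$. For large $\Lambda$ this is at most $\Lambda^{-\gamma}\nu(B')$.

Restart at each stopping ball with $z/\Lambda$ in place of $z$. By induction, the points along whose branch $G$ falls below $\Lambda^{-i}Y/c_1$ have measure at most $\Lambda^{-\gamma i}\nu(B)$. Finally, if $x$ and $v$ are as in the statement, then by (F3) the subgroup $V=W+\Z v$ is eligible and $\hat E(V,x)\leq y$. So the infimum of $G$ along the branch of $x$ is at most $y$.
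\end{proof}

Taking $W=0$ and using Lemma \ref{mink} and (F5), we obtain
\begin{equation}\label{basic}
\nu\big(B\cap\Delta(t,l,y)\big)\ll\Big(\frac{y}{\min\{Y_B(t),e^l\}}\Big)^\gamma\nu(B).
\end{equation}

\subsection{Hyperplanes that almost contain $L$}

In this subsection $L$ is of type $0$. Put $\|v\|_t^2:=|v|_t^2+e^{2t}\|\ell_v\|^2$. If $|v|_t<1$ then $H(v)\leq e^t$. Consequently
\begin{equation}\label{low}
\|v\|_t\gg1\qquad(t\geq0,\ v\in\Z^{N+1}\setminus\{0\}).
\end{equation}

\begin{lem}\label{slope}
There is a constant $c_2\geq1$, depending only on $\varphi$, $w$ and $B_0$, such that the following hold for $Z\geq2$ and $t\geq c_2\log Z$.
\begin{enumerate}
\item[(a)] If $1\leq\rank V\leq N$, $C_t(V)\leq Z$ and $E_t(V,B_0)\leq Z$, then $V$ is spanned by integer vectors with $\|v\|_t\leq Z^{c_2}$.
\item[(b)] If $V$ is spanned by integer vectors with $\|v\|_t\leq Z$, then $\rank V\leq k$ and $e^t\|\ell_v\|\leq Z^{c_2}|v|_t$ on $V_\R$.
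\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be as in (a), with $t/\log Z$ large. By Lemma \ref{mink} we have $e_0\notin V$, and either $C_t(V)\geq1$ or $C_t(V)^\omega Z\gg1$. So (F2) gives
\begin{equation}\label{sl}
e^t\|\ell_v\|\ll Z^{1+1/\omega}|v|_t\qquad(v\in V_\R).
\end{equation}
Hence the covolume of $V$ for $\|\cdot\|_t$ is at most $Z^{O(1)}$. Now (a) follows from \eqref{low} and Minkowski's second theorem.

Moreover $\rank V\leq k$. Otherwise, since $v\mapsto q$ is injective on $V_\R$, some $v\in V_\R$ has $q\neq0$ parallel to $L$. Then $\|\ell_v\|\gg|q|\geq|v|_t$, contrary to \eqref{sl}.

For (b), any $r\leq k+1\leq N$ independent vectors with $\|v\|_t\leq Z$ span a subgroup with $C_t,E_t(\cdot,B_0)\leq Z^{O(1)}$. Apply the above to this subgroup and enlarge $c_2$.
\end{proof}

Given $Z\geq2$, let $S_t$ be the set of non-zero integer vectors with $\|v\|_t\leq Z$. Call a set of times \emph{parallel} if there is $f\in\cA$ with $\|f\|=1$ such that $\dist(e^t\ell_v,\R f)\leq1$ for all of these times $t$ and all $v\in S_t$. The next lemma is the source of the exponent $p$.

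\begin{lem}\label{count}
Let $T\geq3$, and let $\cT$ be the set of integers $t\in[0,T]$ with $S_t\neq\emptyset$.
\begin{enumerate}
\item[(a)] $\#\cT\ll\log Z\,(\log T)^k$.
\item[(b)] $\cT$ is a union of $O(\log Z\,(\log T)^p)$ sets, each of which is a singleton or is parallel.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j=1$ for (a) and $j=2$ for (b). A \emph{piece} is a singleton or, if $j=2$, a parallel set. Let $\xi=1/4c_2$ and let $c\geq1/\xi$ be a large constant.

We first make an observation. Let $u\geq c\log Z$ and $t\geq u$, and let $V'$ be spanned by the sets $S_{t'}$ with $t\leq t'\leq t+\xi u$. These vectors have $\|v\|_t\leq Ze^{\xi u}\leq e^{2\xi u}$. By Lemma \ref{slope}(b),
\begin{equation}\label{win}
\rank V'\leq k,\qquad e^t\|\ell_v\|\leq e^{u/2}|v|_t\quad(v\in V'_\R).
\end{equation}

\emph{Claim.} Let $V$ have rank $r$, with $\|\ell_v\|\leq|v|_0$ on $V_\R$. Then the times $t\in\cT$ with $S_t\subset V$ form a union of $O(\log Z\,(\log T)^{\lceil r/j\rceil-1})$ pieces.

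We argue by induction on $r$. There are no such times if $r=0$. Let $\sigma(t)$ be the $j$-th largest singular value of the map $v\mapsto e^t\ell_v$ from $(V_\R,|\cdot|_t)$ to $\cA$, taken to be $0$ if $r<j$. Then $\sigma(0)\leq1$ and $\sigma(t+u)\geq e^u\sigma(t)$ for $u\geq0$. If $\sigma$ vanishes, then $j=2$ and all the times form one parallel set. Otherwise choose $t_*\geq0$ with $\sigma(t_*)=1$. There is a subspace $\cA'\subset\cA$ of dimension $j-1$ with $\dist(e^{t_*}\ell_v,\cA')\leq|v|_{t_*}$ on $V_\R$.

If $t\leq t_*-c\log Z$ and $v\in S_t\subset V$, then $|v|_{t_*}\leq Z^{1-\omega c}$. For $j=1$ this contradicts \eqref{low}. For $j=2$ it shows that all these times form one parallel set. The times within $c\log Z$ of $t_*$ give $O(\log Z)$ singletons.

The remaining times are covered by $O(\log T)$ windows $[t,t+\xi u]$ with $t=t_*+u$ and $u\geq c\log Z$. For such a window, \eqref{win} holds on $V\cap V'$, while $\sigma(t)\geq e^u$. By the min-max characterisation of singular values, $\rank(V\cap V')\leq r-j$. Applying the inductive hypothesis to $V\cap V'$ proves the claim.

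Finally, cover $[c\log Z,T]$ by $O(\log T)$ windows $[u,u+\xi u]$. By \eqref{win} with $t=u$, the claim applies to each resulting $V'$, with $r\leq k$. In total we obtain $O(\log Z\,(\log T)^{\lceil k/j\rceil})$ pieces.
\end{proof}

\section{Proof of Theorem \ref{gen}}

We first define a winning set of \emph{regular} points, which exists for every $L$. A regular point can fail to be badly approximable only because of the hyperplanes that almost contain $L$. We then place an admissible measure on the regular points and remove those hyperplanes by the Borel--Cantelli lemma.

\subsection{Regular points}

Let $0<\eps\leq\omega/4$ and $K=2/\eps$. Call $x\in\R^d$ \emph{$\eps$-regular} if there is $h_0$ such that, for all integers $t,l\geq0$ and $h\geq h_0$,
\begin{equation}\label{reg}
x\in\Delta(t,l,e^{\eps l-h})\ \Longrightarrow\ Y_{B(x,\rho)}(t)<e^{2\eps l},\qquad\text{where }\rho:=\min\{1,e^{K(l+h)-\lambda t}\}.
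\end{equation}

\begin{prop}\label{haw}
The set of $\eps$-regular points is HAW.
\end{prop}

\begin{proof}
The set is Borel. So it suffices to find a regular point in the support of an arbitrary compactly supported Ahlfors regular measure satisfying (C). Build a tree for this measure, with $b$ large. Let $\nu$ be admissible, and let $\gamma$ be half of the exponent in (C).

Given $t,l\geq0$ and $h\geq h_0\geq1$, let $n\geq0$ be least with $r_n\leq\rho$, and let $j=\lceil(K+1)(l+h)/\log b\rceil$. Let $S$ be the union of the balls of level $n+j$ which contain a point violating \eqref{reg}. Since $r_{n+j}\leq e^{-\lambda t-h}$, we have $S\subset\Delta(t,l,3e^{\eps l-h})$. If a ball $B$ of level $n$ contains a violating point $x$, then $Y_B(t)\gg Y_{B(x,\rho)}(t)\geq e^{2\eps l}$, because $\rho\ll r_n$. Thus \eqref{basic} gives
\[
\nu(S\cap B)\ll e^{-\gamma(\eps l+h)}\nu(B)
\]
for every ball $B$ of level $n$. For given $n,l,h$ there are $O(l+h)$ possible values of $t$. The sum in Lemma \ref{avoid} is therefore
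\[
\ll\sum_{l\geq0,\ h\geq h_0}(l+h)\,2^{(K+1)(l+h)/\log b}\,e^{-\gamma\eps(l+h)} .
\]
The series converges once $b$ is large. We then choose $h_0$ so large that Lemma \ref{avoid} applies.
\end{proof}

\subsection{From regular points to badly approximable points}

From now on $L$ is of type $\kappa>0$. Considering $\tau(v)\geq t/2$ and $\tau(v)<t/2$ separately, we find that
\begin{equation}\label{Y}
Y(t)\gg(\log t)^\kappa\qquad(t\geq2).
\end{equation}
Let $A\geq1$, and suppose that $\eta:=3\eps A\leq1/4$. Define
\[
l_t:=A\max\{0,\log Y(t)\},\qquad \cE_t:=\Delta(t,l_t,e^{3\eps l_t}).
\]
Then $l_t\to\infty$ and $|l_t-l_{t'}|\leq A\omega|t-t'|$.

\begin{lem}\label{det}
Suppose that $x$ is $\eps$-regular, that $\ell_v(x)\neq0$ for all non-zero integer $v$, and that $x\notin\cE_t$ for all integers $t>T_0$. Then $\varphi(x)\in\Bad(w)$.
\end{lem}

\begin{proof}
We may assume that $\eps l_t\geq2$ for $t>T_0$. For $v\neq0$ put
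\[
t(v)=\lceil\tau(v)\rceil,\qquad \beta(v)=w_*t(v)-\log|\nabla\ell_v|\in[0,\infty],\qquad l(v)=\lfloor\min\{\beta(v),l_{t(v)}\}\rfloor,
\]
and define $h(v)$ by $e^{t(v)}|\ell_v(x)|=e^{\eps l(v)-h(v)}$. By \eqref{dual}, it suffices to show that $h(v)$ is bounded above. This is clear when $t(v)$ is bounded.

Suppose then that $h(v)$ is large, so that $t=t(v)$ is large too. Put $l=l(v)$ and $h=\lfloor h(v)\rfloor$. Then $x\in\Delta(t,l,e^{\eps l-h})$, so the conclusion of \eqref{reg} holds. If $\rho=1$, it gives $Y(t)\ll_x e^{2\eps l_t}\leq Y(t)^{1/2}$, which is false for large $t$. Hence $\rho=e^{K(l+h)-\lambda t}<1$, and in particular
\begin{equation}\label{Kh}
Kh<2t.
\end{equation}
By \eqref{reg} there is $v'\neq0$ such that, with $t'=t(v')$ and $u=|t-t'|$,
\begin{equation}\label{vp}
e^{t'}\big(|\ell_{v'}(x)|+\rho|\nabla\ell_{v'}|\big)\leq e^{2\eps l-\omega u+2}.
\end{equation}

We claim that $\beta(v')<l_{t'}$. Since $l\leq l_{t'}+A\omega u$, \eqref{vp} gives $e^{t'}|\ell_{v'}(x)|\leq e^{2\eps l_{t'}-\omega u/2+2}$. If $t'\leq T_0$, then $u$ is large and this is impossible. If $t'>T_0$ and $\beta(v')\geq l_{t'}$, then $x\in\cE_{t'}$, which is excluded. This proves the claim.

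The gradient term in \eqref{vp} now gives
\[
l(v')\geq\beta(v')-1\geq K(l+h)-2u-2\eps l-3 .
\]
Using \eqref{vp} once more, together with $\eps K=2$ and $\eps\leq\omega/4$, we get
\[
h(v')\geq\eps l(v')-2\eps l+\omega u-2\geq2h+\tfrac12\omega u-3\geq h(v)+1+\tfrac12\omega u .
\]
So the argument can be repeated with $v'$. We obtain vectors $v_i$ with $h(v_i)\to\infty$ and $t(v_i)\leq t(v)+2h(v_i)/\omega$. Since $K\geq8/\omega$, this contradicts \eqref{Kh}.
\end{proof}

\subsection{The measure of the sets $\cE_t$}

Fix $0<\gamma<\alpha'<\alpha$. If $\kappa>p/\alpha$, we choose $\gamma>p/\kappa$. Let $J\geq 3/\omega$ be so large that
\[
\gamma\,(J/c_2-N-c_2)\geq1+k/\kappa,
\]
and put $A=J^{N+2}$. Choose $\eps\leq\omega/4$ so small that $\eta\leq1/4$ and, in the case $\kappa>p/\alpha$, so that $(1-\eta)\gamma>p/\kappa$. None of these choices depends on $b$.

\begin{prop}\label{bc}
Under the hypotheses of Theorem \ref{gen}, let $\nu$ be admissible. Then $\nu$-almost every $x$ lies in $\cE_t$ for only finitely many integers $t$.
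\end{prop}

\begin{proof}
For a large power $R$ of $2$, let $\cT_R$ be the set of integers $t\geq0$ with $R\leq Y(t)<2R$. By \eqref{Y}, $\cT_R\subset[0,T]$ with $\log T\asymp R^{1/\kappa}$. It suffices to bound the measure of $\bigcup_{t\in\cT_R}\cE_t$ by a negative power of $R$.

For $t\in\cT_R$ there is $v\neq0$ with $M(v)e^{\omega|t-\tau(v)|}<2R$. As $M(v)\gg1$, this vector has $\|v\|_t\ll R^{1+1/\omega}$. So Lemma \ref{count} applies to $\cT_R$ with $Z=R^A$. Also $e^{3\eps l_t}\leq(2R)^\eta$, and \eqref{basic} gives
\begin{equation}\label{single}
\nu(\cE_t)\ll R^{-(1-\eta)\gamma}\qquad(t\in\cT_R).
\end{equation}
This deals with the times $t<2c_2A\log R$, and we discard them. Let $\cF_t$ be the set of $x\in\Omega\cap B_0$ for which some integer $v\neq0$ satisfies
\begin{equation}\label{F}
H(v)\leq e^t,\qquad\|v\|_t\leq R^A,\qquad e^t|\ell_v(x)|\leq(2R)^\eta .
\end{equation}
Any such $v$ has
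\begin{equation}\label{big}
e^t\|\ell_v\|=M(v)e^{t-\tau(v)}\geq Y(t)\geq R .
\end{equation}

\emph{Step 1: the sets $\cE_t\setminus\cF_t$.} Consider the subgroups spanned by the integer vectors with $\|v\|_t\leq R^{J^i}$, for $0\leq i\leq N+2$. Two consecutive ones coincide. So there is $Z\geq R$ with $Z^J\leq R^A$ such that the vectors with $\|v\|_t\leq Z$ and those with $\|v\|_t\leq Z^J$ span the same subgroup $W$. By Lemma \ref{slope}(b), $e^t\|\ell_v\|\leq Z^{c_2}|v|_t$ on $W_\R$. In particular, every $v\in W$ with $H(v)\leq e^t$ has $\|v\|_t\leq R^A$. Thus a point of $\Omega\cap B_0$ lies in $\cE_t\setminus\cF_t$ only on account of some $v\notin W$.

We apply Proposition \ref{nd} with $l=l_t$ and $B=B_0$. Since $l\leq t$, we have $|v|_{t,l}\leq\|v\|_t$. Hence $0<C_{t,l}(W)\leq Z^N$. By (F2), $E_{t,l}(W,B_0)/C_{t,l}(W)\ll Z^{c_2}$. Let $V\supsetneq W$ with $C_{t,l}(V)\leq c_1C_{t,l}(W)$. If $V=\Z^{N+1}$, then $E_{t,l}(V,B_0)\gg e^l\geq Z^J$ by (F5). Otherwise $E_t(V,B_0)>Z^{J/c_2}$, for if not, Lemma \ref{slope}(a) would give $V\subset W$. So the proposition applies with $Y\asymp Z^{J/c_2-N}$ and $y\asymp Z^{c_2}$, and yields
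\[
\nu(\cE_t\setminus\cF_t)\ll R^{-1-k/\kappa}.
\]
By Lemma \ref{count}(a), the sum of these measures over $t$ is $\ll R^{-1}\log R$.

\emph{Step 2: the sets $\cF_t$, when $\kappa>p/\alpha$.} By Lemma \ref{count}(b), $\cT_R$ is a union of $O(R^{p/\kappa}\log R)$ singletons and parallel sets. For a singleton we use \eqref{single}. Consider a parallel set, with its function $f$. If $t$ belongs to it and \eqref{F} holds, then $\|e^t\ell_v-af\|\leq1$ for some real $a$, and $|a|\geq R-1$ by \eqref{big}. Hence $|f(x)|\ll R^{\eta-1}$. By Lemma \ref{adm}(b), the union of the $\cF_t$ over the whole parallel set has measure $\ll R^{-(1-\eta)\gamma}$. The total is $\ll R^{p/\kappa-(1-\eta)\gamma}\log R$, as required.

\emph{Step 3: the sets $\cF_t$, when (D) holds.} We may assume $k\geq1$, since otherwise Step 2 applies. By Lemma \ref{count}(a) and \eqref{single}, the times $t\leq\exp(R^{\gamma/2k})$ contribute $\ll R^{-\gamma/4}\log R$. Let $t$ be larger, and suppose that \eqref{F} holds. Since $1\ll M(v)\leq R^Ae^{\tau(v)-t}$, we have $\tau(v)\geq t/2\geq R^A\geq M(v)$. So (D) and \eqref{big} give
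\[
e^t|\ell_v(x)|\gg e^{t-\tau(v)}M(v)^{1/2}\geq R^{1/2},
\]
contrary to \eqref{F}. Thus $\cF_t$ is empty.
\end{proof}

\subsection{Completion of proof}

Let $\delta'<\delta$, and take $b$ large enough for Lemma \ref{adm}. For each $w\in\mathcal W$ choose $\eps$ as above. By Proposition \ref{haw}, the points that are regular for every $w\in\mathcal W$ form a HAW set. By Lemma \ref{adm}(c), this set contains the support of an admissible measure $\nu$. By Lemma \ref{adm}(b), $\nu$-almost every $x$ has $\ell_v(x)\neq0$ for all $v\neq0$. Proposition \ref{bc} and Lemma \ref{det} now show that $\varphi(x)\in\bigcap_{w\in\mathcal W}\Bad(w)$ for $\nu$-almost every $x$. By Lemma \ref{adm}(a), the dimension in question is at least $\delta'$. Letting $\delta'\to\delta$ completes the proof. \qed

\section{Sharpness and applications}

We now construct subspaces whose obstructions lie in prescribed places. Let $w_1\leq\dots\leq w_N$, let $1\leq r\leq N-1$, and put $\bar w=w_1+\dots+w_r$. Then $\bar w\leq1-\omega$, $\bar w+w_r\leq1$ and $w_r\leq1/2$. For non-zero $q\in\Z^r$ put $H(q)=\max_{i\leq r}|q_i|^{1/w_i}$. There are $O(X^{\bar w})$ vectors with $H(q)\leq X$, so
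\begin{equation}\label{sum}
\sum_{H(q)>X}H(q)^{-1}\ll X^{-\omega}.
\end{equation}
Let $\mu\geq2$ and $\T^\mu=\R^\mu/\Z^\mu$, and let $\langle\cdot\rangle$ denote the distance to $0$ in $\T^\mu$. For $\theta\in(\T^\mu)^r$ write $\theta(q)=\sum q_i\theta_i$. Measure on $(\T^\mu)^r$ is Haar measure. For $q\neq0$, the inequality $\langle\theta(q)\rangle\leq\zeta$ holds on a set of measure $\ll\zeta^2$. Hence, for a small constant $c_3>0$, the set
\[
\Theta_*:=\{\theta:H(q)\langle\theta(q)\rangle\geq c_3\text{ for all }q\neq0\}
\]
has measure at least $1/2$.

\subsection{The inductive step}

A \emph{$(c,X)$-model of rank $r$} is a homomorphism $g:\Z^r\to\R^\mu$ with $|g(e_i)|\leq2$ for all $i$, such that
\[
H(u)|g(u)|\geq c\quad(u\neq0),\qquad |g(u)|\geq cH(u)^{-1/2}\quad(H(u)>X).
\]
The next lemma plants a rescaled copy of a model at a large height, and creates no other obstruction. Put $a=2/\omega$.

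\begin{lem}\label{step}
There is a constant $C_0\geq2$ with the following property. Let $X$ be large in terms of $c$, let $g$ be a $(c,X)$-model, let $1\leq M\leq X$, and let $\Theta\subset(\T^\mu)^r$ have measure at least $1/X$. Then there are a point $\theta\in\Theta$ and a set $\Theta'$ of measure at least $X^{-C_0}$ such that every $\theta'\in\Theta'$ satisfies the following.
\begin{enumerate}
\item[(i)] $H(q)\langle\theta'(q)-\theta(q)\rangle\leq1/X$ whenever $0<H(q)\leq X^a$.
\item[(ii)] If $H(q)>X^a$, then either $H(q)\langle\theta'(q)\rangle\geq X$, or $q$ is \emph{modelled} on some $u\neq0$. The latter means that the shortest lift $z\in\R^\mu$ of $\theta'(q)$ satisfies
\[
|H(q)z-\sigma MH(u)g(u)|\leq1/X\quad\text{for some }\sigma\in[1,C_0].
\]
\item[(iii)] For each $u$ with $0<H(u)\leq X$, some $q$ with $X^a<H(q)\leq X^{C_0}$ is modelled on $u$.
\end{enumerate}
\end{lem}

\begin{proof}
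Put $U=X^{C_1}$ with $C_1$ a large constant, $\Gamma=X^{3\mu}$ and $Z=U\Gamma^4$. Choose primes $Q_i\in(2^{i-1}U^{w_i},2^iU^{w_i}]$. They are distinct. Let $\Lambda=\bigoplus_iQ_i\Z$.

\emph{Rounding.} Given $\theta$, let $\theta_i^0$ be a nearest point of $Q_i^{-1}\Z^\mu/\Z^\mu$ to $\theta_i$. For random $\theta$ the $\theta_i^0$ are independent and uniformly distributed. If $q\notin\Lambda$, then $\theta^0(q)$ is uniformly distributed on $Q^{-1}\Z^\mu/\Z^\mu$, where $Q$ is the product of those $Q_i$ that do not divide $q_i$. So $0<\langle\theta^0(q)\rangle\leq\zeta$ has probability $\ll\zeta^2$. Moreover, $\theta^0(q)\neq0$ for all $q\notin\Lambda$ unless some $\theta_i^0=0$, which has probability $\ll U^{-\omega}$. By \eqref{sum} we can therefore choose $\theta\in\Theta$ such that, for all $q\notin\Lambda$,
\begin{equation}\label{rat}
\langle\theta^0(q)\rangle\geq\frac1{Q_1\cdots Q_r}\gg U^{\omega-1},\qquad\text{and}\quad\langle\theta^0(q)\rangle\geq H(q)^{-1/2}\ \text{ if }H(q)>X^a .
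\end{equation}

\emph{Planting.} Put $\theta_i^1=\theta_i^0+Mg(e_i)/(UQ_i)$. If $q=(Q_iu_i)_i\in\Lambda$ is non-zero, then
\begin{equation}\label{plant}
\theta^1(q)=Mg(u)/U\bmod\Z^\mu,\qquad H(q)=\sigma UH(u),\quad1\leq\sigma\ll1 .
\end{equation}
Let $0<H(q)\leq Z\Gamma=U\Gamma^5$. Then $\langle\theta^1(q)-\theta^0(q)\rangle\ll X\Gamma^5/U$, which is $o(U^{\omega-1})$ if $C_1$ is large. If $q\in\Lambda$, then $H(u)\leq\Gamma^5$ and so $|g(u)|\geq c\Gamma^{-5/2}$. Together with \eqref{rat} and \eqref{plant}, this gives
\begin{equation}\label{sep}
\langle\theta^1(q)\rangle\geq\Gamma/Z\qquad(0<H(q)\leq Z\Gamma).
\end{equation}

\emph{Perturbing.} Let $\theta'=\theta^1+\chi$, with the $\chi_i$ independent and uniform in $[-Z^{-1-w_i},Z^{-1-w_i}]^\mu$. Then
\begin{equation}\label{chi}
|\chi(q)|\ll Z^{-1}\max\{1,H(q)/Z\}^{w_r}.
\end{equation}
We have $\langle\theta_i'-\theta_i\rangle\ll XU^{-\omega}$, so (i) holds for large $C_1$. For $H(q)>X^a$ there are three ranges.

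First let $H(q)\leq Z/X^2$. If $q\notin\Lambda$, then $\langle\theta'(q)\rangle\geq\langle\theta^0(q)\rangle/2$, so $H(q)\langle\theta'(q)\rangle\geq X$ by \eqref{rat}. If $q\in\Lambda$, then $q$ is modelled on $u$, by \eqref{plant} and \eqref{chi}. This also proves (iii).

Next let $Z/X^2<H(q)\leq Z\Gamma$. By \eqref{sep} and \eqref{chi}, $H(q)\langle\theta'(q)\rangle\geq\Gamma/2X^2\geq X$.

Finally let $Zh<H(q)\leq2Zh$, where $h=2^j\Gamma$ and $j\geq0$. If $H(q)\langle\theta'(q)\rangle<X$, then $\langle\theta^1(q)\rangle\ll h^{w_r}/Z$. Split the range of $q$ into $O(h^{\bar w})$ boxes with sides $Z^{w_i}$. Within each box the points $\theta^1(q)$ are $1/Z$-separated, by \eqref{sep}. So only $O(h^{\bar w+\mu w_r})$ vectors $q$ need to be considered. Each has $|q_i|>Z^{w_i}$ for some $i$, so $\theta'(q)$ has a density $\ll Z^\mu$. Hence $H(q)\langle\theta'(q)\rangle<X$ has probability $\ll(X/h)^\mu$. Now
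\[
\bar w+\mu(w_r-1)\leq\bar w+2w_r-2\leq-1/2 ,
\]
so the total probability of failure, summed over $h$, is $\ll X^\mu\Gamma^{-1/2}<1/2$. The remaining $\theta'$ form the set $\Theta'$, and its measure is at least $X^{-C_0}$ for a suitable constant $C_0$.
\end{proof}

We shall iterate the lemma, starting from $\Theta_*$, with $X_{n+1}=X_n^C$ for a fixed $C\geq C_0$. Step $n$ takes a set $\Theta_n$ and produces a point $\theta^{(n)}\in\Theta_n$ and the next set $\Theta_{n+1}$. Let $\theta$ be a point of the last set or, if the process is infinite, the limit of the $\theta^{(n)}$. By (i), the steps after step $n$ change $H(q)\theta(q)$ by at most $1/X_n$ in total when $H(q)\leq X_{n+1}^a$. So (ii) and (iii) of step $n$ hold for $\theta$ in the range $X_n^a<H(q)\leq X_{n+1}^a$, with $X_n/2$ and $2/X_n$ in place of $X_n$ and $1/X_n$. In particular
\begin{equation}\label{type}
H(q)\langle\theta(q)\rangle\gg M_n\qquad(X_n^a<H(q)\leq X_{n+1}^a),
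\end{equation}
where $M_n$ is the value of $M$ at step $n$. Below the first of these ranges, $H(q)\langle\theta(q)\rangle\geq c_3/2$.

\subsection{Models with many prescribed directions}

\begin{lem}\label{models}
Let $1\leq r\leq N-1$. There are $c,C'>0$ such that, for all large $n$ and any $n^{\lceil r/2\rceil-1}$ unit vectors in $\R^2$, there is a $(c,X)$-model $g:\Z^r\to\R^2$, with $X=\exp(e^{C'n})$, which has the following property. For each of the given vectors $f$ there is $u$ with $0<H(u)\leq X$ and
\[
H(u)g(u)=\sigma f+O(e^{-n}),\qquad|\sigma|\ll1 .
\]
\end{lem}

\begin{proof}
If $r\leq2$ there is one vector $f$, and we take an isometry $g$ with $g(e_1)=f$.

Assume the lemma for $r$, and let $r+2\leq N-1$. Split the $n^{\lceil r/2\rceil}$ given vectors into $n$ equal groups, and choose a model of rank $r$ for each group. Plant these $n$ models in turn, with $\mu=2$, $M=1$, $X_0=\exp(e^{C'n})$ and $C=C_0$. The last set $\Theta_n$ has measure at least $1/X_n$, and $\log\log X_n\ll n$. By \eqref{sum}, it contains a point $\theta$ with $\langle\theta(q)\rangle\geq H(q)^{-1/2}$ whenever $H(q)>X_n^a$. By \eqref{type}, $H(q)\langle\theta(q)\rangle\gg1$ for all $q\neq0$.

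Lift each $\theta_i$ to $[0,1)^2$. For $u=(q,u')\in\Z^r\times\Z^2$ put $g(u)=\sum q_i\theta_i+u'$. If $u\neq0$ and $|g(u)|<1$, then $q\neq0$ and $|u'|\ll|q|$. Since $w_{r+1},w_{r+2}\geq w_r$, it follows that $H(q)\leq H(u)\ll H(q)$. So $g$ is a model of rank $r+2$, for new values of $c$ and $C'$. By (iii) it has the required property.
\end{proof}

\subsection{Subspaces with prescribed obstructions}

Let $1\leq k\leq N-1$. For each $n\geq1$, let $j_n\in\{1,\dots,d\}$, and let $P_n\subset\R$ be a non-empty set with at most $n^{p-1}$ elements. For $z\in P_n$, let $f_{n,z}\in\cA$ be the function $x_{j_n}-z$ divided by its norm.

\begin{prop}\label{build}
For every $\kappa\geq0$ there is a subspace $L$ of type $\kappa$, with a parametrisation $\varphi(x)=(\theta_1(x),\dots,\theta_k(x),x)$, which has the following properties.
\begin{enumerate}
\item[(a)] For all large $n$ and all $z\in P_n$, some integer $v\neq0$ satisfies $H(v)\ell_v=\sigma f_{n,z}+O(n^\kappa e^{-n})$ with $|\sigma|\ll n^\kappa$.
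\item[(b)] Let $k=1$. For all but finitely many $v$ with $M(v)\leq\log H(v)$, there are $n$ and $z\in P_n$ such that $H(v)\ell_v=\sigma f_{n,z}+O(1)$ with $|\sigma|\gg n^\kappa$. Moreover, $n\to\infty$ as $H(v)\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $\cA$ with $\R^{d+1}$, and take $r=k$ and $\mu=d+1$. For large $n$, Lemma \ref{models} gives a model $g_n$ for the vectors $f_{n,z}$, $z\in P_n$, with values in the plane spanned by $1$ and $x_{j_n}$. Plant $g_{n_0},g_{n_0+1},\dots$ in turn, where $n_0$ is large, with $M_n=n^\kappa$ and $X_n=\exp(C^n)$ for $C=\max\{C_0,e^{C'}\}$. Lift the limit point to $\theta_1,\dots,\theta_k\in\cA$.

For $v=(q_0,q',q'')\in\Z\times\Z^k\times\Z^d$, the function $\ell_v$ is a lift of $\theta(q')$, and every lift arises in this way. If $v\neq0$ and $\|\ell_v\|<1$, then $q'\neq0$ and $H(v)\asymp H(q')$, because the last $d$ weights are the largest. In the range \eqref{type} we have $\log\log H(q')\asymp n$. Hence $L$ is of type $\kappa$, and (a) follows from (iii).

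For (b), let $H(v)$ be large and $M(v)\leq\log H(v)$. Then $\ell_v$ is the shortest lift of $\theta(q')$. If $q'$ lies in the $n$-th range, then $M(v)\ll C^n=o(X_n)$, so $q'$ is modelled on some $u\neq0$. As $k=1$, we have $g_n(u)=uf_{n,z}$, and (b) follows.
\end{proof}

By (a) and \eqref{dual},
\begin{equation}\label{kill}
\liminf_{n\to\infty}n^\kappa\dist(x_{j_n},P_n)=0\ \Longrightarrow\ \varphi(x)\notin\Bad(w).
\end{equation}

\subsection{Proofs of Theorems \ref{sharp} and \ref{spec}}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\kappa=p/\alpha$ and $j_n=1$. Choose intervals $I_i$, centred in $F$ and with radii $\rho_i\to0$, such that each point of $F$ lies in infinitely many of them. By Ahlfors regularity, $F\cap I_i$ can be covered by $2^{ip}$ intervals of radius $O(\rho_i2^{-i\kappa})$. Distribute their centres among the sets $P_n$ with $2^i\leq n<2^{i+1}$, at most $2^{i(p-1)}$ to each. If $x_1\in F\cap I_i$, then $n^\kappa\dist(x_1,P_n)\ll\rho_i$ for one of these $n$. Proposition \ref{build} and \eqref{kill} complete the proof.
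\end{proof}

Corollary \ref{cor} follows from Theorem \ref{main} for Lebesgue measure and Theorem \ref{sharp} with $F=\R$.

\begin{proof}[Proof of Theorem \ref{spec}]
Here $k=1$ and $d=N-1$. If $s=d$, apply Corollary \ref{cor} to a hyperplane of type $2$, which exists by Proposition \ref{build}.

Let $s<d$, and let $F\subset[0,1]$ be a Cantor set supporting an Ahlfors $(s/d)$-regular measure. Take $\kappa=1/2$. For $2^i\leq n<2^{i+1}$, let $j_n\equiv i\pmod d$ and $P_n=\{z_n\}$, where $\dist(z_n,F)\geq2^{-i/8}$. For large $i$, we can arrange that these $2^i$ points include every multiple of $2^{-3i/4}$ in $[-i,i]$ which is at least $2^{-i/8}$ from $F$. Let $L$ be given by Proposition \ref{build}.

If some coordinate of $x$ is not in $F$, then \eqref{kill} applies. Hence $L\cap\Bad(w)\subset\Omega:=\varphi(F^d)$, and this set has dimension $s$.

Conversely, $\Omega$ satisfies (A)--(C) with $\delta=s$. Let $x\in F^d$ and let $v$ be as in Proposition \ref{build}(b). Then $|f_{n,z}(x)|\gg n^{-1/8}\gg|\sigma|^{-1/4}$ and $M(v)\asymp|\sigma|$. So $H(v)|\ell_v(x)|\gg M(v)^{3/4}$ once $H(v)$ is large, and (D) holds. Theorem \ref{gen} gives $\dim(L\cap\Bad(w))\geq s$.
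\end{proof}

\end{document}
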